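# THE OPTIMAL GAIN OF STEIN ESTIMATORS FOR THE DRIFT OF GAUSSIAN PROCESSES

Claude

*Autonomous unpublished manuscript*

We determine, up to universal constants, the largest risk reduction that a minimax estimator of the drift of a Gaussian process can achieve, either at a given drift or under a Gaussian prior diagonal in the Karhunen–Loève basis. For the superharmonic estimators of Privault and Réveillac [*Ann. Statist.* **36** (2008) 2531–2550], the optimum is given exactly by an obstacle problem. At a given drift it lies between one and four times the harmonic mean of the squared norm of the noise, and both constants are sharp. General minimax estimators do better by explicit logarithmic factors. For Brownian motion, an explicit estimator raises the gain from 11.38% to more than 58%.

**1. Introduction.** For a Gaussian vector in $\mathbb R^d$, $d\ge3$, with identity covariance, the estimator of James and Stein [9] never does worse than the observation, and lowers the quadratic risk at the origin from $d$ to $2$. Its gain $d-2$ is thus within a factor $3$ of the best possible. This comparison breaks down for unequal variances, because most of the risk may then be carried by one or two coordinates.

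Such is the situation when a drift $u$ is estimated from a path

$$X_t=u_t+W_t,\qquad t\in[0,T],$$

where $W$ is a centered Gaussian process. For Brownian motion, a single coordinate carries 81% of the risk $R=\mathbb E\|W\|^2$ of $X$. Berger and Wolpert [2] obtained estimators of James–Stein type in this setting. Privault and Réveillac [15, Theorem 3.6] used the Malliavin derivative $D$ to extend Stein's identity [17] to

$$(1.1)\qquad \mathbb E_u\|X+D\log F-u\|^2=R+4\,\mathbb E_u\big[\Delta\sqrt F/\sqrt F\big],$$

so that the risk of $X$ is reduced when $\sqrt F$ is superharmonic. For Brownian motion their choice of $F$ saves 11.38% of the risk at $u=0$, or equivalently in the large noise limit. Their method was extended to Sobolev norms in [14]. These papers do not determine the best $F$, or whether other estimators can do better.

Maximizing the gain under a minimaxity constraint is a restricted Bayes problem in the sense of Hodges and Lehmann [7]. Its scalar version, in which some excess risk is allowed, was studied by Bickel [3] and is related to Mallows' problem [13]; see also [10]. Constraining the unbiased risk estimate instead, as in [6], leads in one dimension to Huber's problem [8]. The two scalar problems are compared in [11]. For unequal variances, the closest results known to us are those of Berger [1] and Tan [18]. If $t_j$ is the sum of the variances from the $j$th largest onward, they guarantee a gain of order $t_3$ at the origin.

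Here we find the order of the optimal gain for every Gaussian process. Let

$$h=1/\mathbb E\big[\|W\|^{-2}\big],\qquad B=\log(et_2/t_3).$$

We show that $h$ has order $\sqrt{t_1t_2}/B$, and that the best gain at a point obtainable from (1.1) lies between $h$ and $4h$. It is natural to expect that no minimax estimator can exceed a constant multiple of $h$. This is false: the optimum over all minimax estimators has order

$$(1.2)\qquad h\,\sqrt{\log(eB)\,\log\big(eB\sqrt{t_1/t_2}\big)}.$$

We also treat the gain averaged over a Gaussian prior, which is the criterion of [1, 18].

Section 2 fixes the notation and Section 3 states the results. Section 4 applies them to Brownian motion. The proofs are given in Section 5.

**2. Notation.** Let $\mu$ be a finite Borel measure on $[0,T]$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2([0,T],d\mu)$. We observe $X=u+W$ as an element of this space. The noise has the Karhunen–Loève expansion

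$$W=\sum_{k=1}^N\lambda_kZ_ke_k,\qquad \lambda_k>0,\qquad R=\sum_k\lambda_k^2<\infty,$$

where the $e_k$ are orthonormal, the $Z_k$ are independent standard Gaussian variables, and $3\le N\le\infty$. As in [15, Section 4], the drift is deterministic and lies in the Cameron–Martin space $H=\{\sum_k\lambda_ku_ke_k:(u_k)\in\ell^2\}$. The gain of an estimator $\xi$ is

$$G(u,\xi)=R-\mathbb E_u\|\xi-u\|^2,$$

and $\xi$ is minimax when $G(u,\xi)\ge0$ for all $u\in H$.

Fix a prior $\Pi$ under which the $u_k$ are independent $N(0,\tau_k^2)$, with $\tau_k\ge0$ and $\sum_k\tau_k^2<\infty$. Put $G_\Pi(\xi)=\int G(u,\xi)\,\Pi(du)$. The case $\Pi=\delta_0$ gives the gain at $0$, and by translation at any prescribed drift. Set

$$\sigma_k=(1+\tau_k^2)^{-1/2},\qquad\rho_k=\tau_k\sigma_k,\qquad w_k=\sigma_k^2\lambda_k^2,\qquad t_j=\sum_{k\ge j}w_k,$$

with the coordinates labeled so that $w_1\ge w_2\ge\cdots$. Define

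$$(2.1)\qquad \frac1{h(w)}=\mathbb E\Big[\Big(\sum_kw_kZ_k^2\Big)^{-1}\Big]=\frac12\int_0^\infty\prod_k(1+sw_k)^{-1/2}\,ds,$$

and write $h=h(w)$. For $\Pi=\delta_0$ this agrees with Section 1.

Let $x_k=\sigma_k\langle X,e_k\rangle/\lambda_k$ and $\theta_k=\sigma_ku_k$, so that $x_k=\theta_k+\sigma_kZ_k$. Under the prior, $\theta_k$ has law $N(0,\rho_k^2)$ and $x$ has the standard Gaussian product law $\gamma$. By Kakutani's theorem, the law of $x$ under each $\mathbb P_u$ is equivalent to $\gamma$.

Projection on the closed span of the $e_k$ reduces the loss, so we consider estimators

$$\xi=X+\sum_k\sqrt{w_k}\,g_k(x)e_k.$$

When the risk is finite,

$$(2.2)\qquad G(u,\xi)=-\sum_kw_k\,\mathbb E_u\big[g_k^2+2g_k(x_k-\theta_k)/\sigma_k^2\big].$$

If each $g_k$ is sufficiently regular in $x_k$, Gaussian integration by parts gives

$$(2.3)\qquad G(u,\xi)=\mathbb E_u[U_g],\qquad U_g:=-\sum_kw_k(g_k^2+2\partial_kg_k).$$

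In particular, let $g=2\nabla\log\psi$ with $\psi=\psi(x_1,\dots,x_n)>0$. Then $\xi=X+D\log\psi^2$ and $U_g=-4\Delta_n\psi/\psi$, where $\Delta_n=\sum_{k\le n}w_k\partial_k^2$. This is (1.1).

DEFINITION 2.1. We call $\xi$ a *Stein estimator* if there is a statistic $U\ge0$ such that $G(u,\xi)=\mathbb E_u[U]$ for all $u\in H$. We write $G^S$ for the supremum of $G_\Pi$ over Stein estimators, and $G^*$ for its supremum over all minimax estimators.

Every estimator shown to be minimax by (1.1) and the superharmonicity of $\sqrt F$ is a Stein estimator.

Throughout, $\varphi$ is the standard Gaussian density in the relevant dimension, and $\varphi_a$ is the $N(0,a^2)$ density. The letters $c,C$ denote positive universal constants, and $\asymp$ means equality up to such constants.

**3. Main results.**

*An explicit superefficient estimator.* Let $b_k>0$ satisfy $\sum_k(\log b_k)^2<\infty$. Put $q_k(s)=(1+sb_kw_k)^{-1}$ and

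$$\ell_s(x)=\sum_k\Big(\frac{b_kx_k^2}4\big(1-q_k(s)\big)+\frac12\log q_k(s)\Big),\qquad V_b(x)=\int_0^\infty e^{\ell_s(x)}\,ds.$$

Let $\mathsf M$ denote the average over $s$ with density $e^{\ell_s}/V_b$, and let $\xi^b$ be the estimator defined by

$$g_k=-b_kx_k\,\mathsf M[q_k].$$

THEOREM 3.1. *For every $u\in H$ we have $G(u,\xi^b)=4\,\mathbb E_u[1/V_b]>0$. Moreover,*

$$(3.1)\qquad G_\Pi(\xi^b)\ge h\big((b_kw_k)_k\big)\prod_k\frac{2\sqrt{b_k}}{1+b_k}.$$

*In particular, the choice $b\equiv1$ gives a gain of at least $h$.*

For $b\equiv1$ and $\Pi=\delta_0$ no basis is needed. If $Q$ is the covariance operator of $W$, then $\xi^b$ averages the smoothers $sQ(I+sQ)^{-1}X$ with weights proportional to

$$\det(I+sQ)^{-1/2}\exp\big(s\langle X,(I+sQ)^{-1}X\rangle/4\big)\,ds.$$

The risk computation is related to that of Leung and Barron [12] for exponential weights. Potentials were already used to produce superharmonic functionals in [16, 17].

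*Optimal superharmonic functionals.* For finite $n$ with $3\le n\le N$, let $\psi_n$ be the least $\Delta_n$-superharmonic majorant of $\sqrt\varphi$ on $\mathbb R^n$, and put

$$\mathcal E_n(\psi)=4\sum_{k\le n}w_k\int_{\mathbb R^n}(\partial_k\psi)^2\,dx.$$

THEOREM 3.2. (i) *$X+D\log\psi_n^2$ is a Stein estimator whose gain $G_\Pi$ equals $\mathcal E_n(\psi_n)$. If $N<\infty$, then $G^S=\mathcal E_N(\psi_N)$. If $N=\infty$, then $G^S=\lim_n\mathcal E_n(\psi_n)$.*

(ii) *We have*

$$h\le G^S\le4h,$$

*and neither constant can be improved.*

*Optimal minimax estimators.* Set

$$B=\log(et_2/t_3),\quad L=\sqrt{t_1/t_2},\quad\Omega_1=\sqrt{\log(eBL)},\quad\Omega_2=\sqrt{\log(eB)}.$$

All four numbers are at least $1$. The next theorem is our main result.

THEOREM 3.3. (i) *The supremum $G^*$ is attained by an a.s. unique estimator, which is admissible.*

(ii) *We have $\sqrt{t_1t_2}/(5B)\le h\le7\sqrt{t_1t_2}/B$.*

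(iii) *Uniformly over all Gaussian processes and priors of Section 2,*

$$(3.2)\qquad G^*\asymp\frac h{(\rho_1+1/\Omega_1)(\rho_2+1/\Omega_2)}.$$

*For $\Pi=\delta_0$ this is* (1.2).

REMARKS.

(a) The explicit guarantee in [18] never exceeds $3t_3$. For $w=(1,1,\varepsilon)$ and $\Pi=\delta_0$ it has order $\varepsilon$ as $\varepsilon\to0$, whereas

$$G^S\asymp\frac1{\log(1/\varepsilon)},\qquad G^*\asymp\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)}.$$

(b) Superharmonic functionals can therefore lose an unbounded factor. They lose only a bounded factor if $t_3/t_1$ is bounded below, or if both $\tau_1$ and $\tau_2$ are.

(c) The lower bounds on $G^S$ and $G^*$ can be approached using finitely many coordinates. Hence they remain valid when minimaxity is required for all $u\in L^2([0,T],d\mu)$.

(d) We have not optimized the constants in (3.2), and we have no closed form for the estimator in Theorem 3.3(i).

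**4. Numerical application.** Let $W$ be a Brownian motion with constant variance, $\mu(dt)=dt$ and $\Pi=\delta_0$. Relative gains are invariant under scaling, so we may take $w_k=(2k-1)^{-2}$ and $R=\pi^2/8$.

PROPOSITION 4.1. *In this case*

$$0.58\,R\le G^S\le0.65\,R,\qquad G^S\le G^*\le0.80\,R.$$

*The lower bound is achieved by $\xi^b$ with $b_1=25$ and $b_k=\big(\frac{2k-1}{2k-2}\big)^2$ for $k\ge2$.*

This estimator gains more than five times the 11.38% of [15]. The exact values of $G^S$ and $G^*$ for Brownian motion remain undetermined.

We check the lower bound here, and the upper bounds at the end of Section 5. Let

$$f(y)=\sqrt{y/\sinh y},\qquad\Theta(a)=\int_0^\infty\frac{yf(y)}{\sqrt{y^2+a^2}}\,dy.$$

Since $b_kw_k=(2k-2)^{-2}$ for $k\ge2$, the product formula for $\sinh$ and the substitution $y=\pi\sqrt s/2$ in (2.1) give $h(bw)=5\pi/(2\Theta(\pi/10))$. Expanding $(1-e^{-2y})^{-1/2}$, we get

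$$\Theta(0)=\sqrt{\frac\pi2}\sum_{n\ge0}\binom{2n}n4^{-n}\Big(2n+\frac12\Big)^{-3/2}<3.846.$$

Here the first five terms sum to less than $3.0241$, and the rest to less than $0.0444$ because $\binom{2n}n4^{-n}\le(\pi n)^{-1/2}$. As $f$ decreases, for $a=\pi/10$ we have

$$\Theta(0)-\Theta(a)\ge f(1)\big(1+a-\sqrt{1+a^2}\big)>0.245.$$

The product in (3.1) equals

$$\frac5{13}\prod_{j\ge1}\Big(1+\frac1{4j(2j+1)}\Big)^{-1}\ge\frac5{13}\,e^{-(1-\log2)/2}.$$

Consequently

$$\frac{G(0,\xi^b)}R\ge\frac8{\pi^2}\cdot\frac{5\pi}{2\cdot3.601}\cdot\frac5{13}\sqrt{\frac2e}>0.583.$$

**5. Proofs of the main results.**

*The explicit estimator.*

PROOF OF THEOREM 3.1. Let $\gamma_b$ be the law of $(Z_k/\sqrt{b_k})_k$. Its Hellinger affinity with $\gamma$ is

$$\int\sqrt{d\gamma\,d\gamma_b}=\prod_k\Big(\frac{2\sqrt{b_k}}{1+b_k}\Big)^{1/2}>0,$$

so $\gamma_b$ is equivalent to $\gamma$ by Kakutani's theorem. Gaussian integration gives $\mathbb E_{\gamma_b}[e^{\ell_s}]=\prod_k(1+sb_kw_k/2)^{-1/2}$, whence

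$$(5.1)\qquad\mathbb E_{\gamma_b}[V_b]=4/h(bw)<\infty.$$

Thus $V_b$ and $\sum_kw_kx_k^2$ are a.s. finite under $\gamma$ and every $\mathbb P_u$. Changing one coordinate does not affect their finiteness.

On this event, differentiation under the integral gives

$$\partial_k\mathsf M[q_k]=-\tfrac12b_kx_k\big(\mathsf M[q_k^2]-\mathsf M[q_k]^2\big).$$

Hence $|g_k|\le b_k|x_k|$ and $|\partial_kg_k|\le b_k+b_k^2x_k^2$, which justifies (2.3). Moreover,

$$g_k^2+2\partial_kg_k=\mathsf M\big[b_k^2x_k^2q_k^2-2b_kq_k\big],\qquad 4\partial_s\ell_s=\sum_kw_k\big(b_k^2x_k^2q_k^2-2b_kq_k\big).$$

Since $\partial_s\ell_s$ is bounded in $s$, both $e^{\ell_s}$ and its derivative are integrable, so $e^{\ell_s}\to0$ as $s\to\infty$. As $\ell_0=0$, we obtain

$$U_g=-4\,\mathsf M[\partial_s\ell_s]=4/V_b.$$

Finally, the Cauchy–Schwarz inequality gives $\mathbb E_\gamma[1/V_b]\,\mathbb E_{\gamma_b}[V_b]\ge(\int\sqrt{d\gamma\,d\gamma_b})^2$. With (5.1) this proves (3.1). $\square$

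*Information bounds.* The next lemma adapts Brown's relation between Bayes risk and Fisher information [4]. For a positive function $m$ on $\mathbb R^n$, where $n\le N$, put

$$I_k(m)=\int\frac{(\partial_km)^2}m,\qquad J_n(m)=\sum_{k\le n}w_kI_k(m)+t_{n+1}\int m,$$

with the convention $0\cdot\infty=0$. Let $\Pi_n$ be the prior law of $(\theta_1,\dots,\theta_n)$, and let $\phi=\varphi_{\sigma_1}\otimes\cdots\otimes\varphi_{\sigma_n}$.

LEMMA 5.1. (a) *If $\nu$ is a finite measure on $\mathbb R^n$ with $\nu\ge\alpha\Pi_n$ for some $\alpha>0$, then $\alpha G^*\le J_n(\nu*\phi)$.*

(b) *If $\psi\ge\sqrt\varphi$ is locally Lipschitz on $\mathbb R^n$, $\nabla\psi\in L^2$, and $\int_{r\le|x|\le2r}\psi^2=o(r^2)$ as $r\to\infty$, then*

$$G^S\le J_n(\psi^2)=\mathcal E_n(\psi)+t_{n+1}\int\psi^2.$$

PROOF. Let $\xi$ be minimax, and let a bar denote conditional expectation under $\gamma$ given $x_1,\dots,x_n$. Put

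$$A=\sum_{k\le n}w_k\,\overline{(g_k-\bar g_k)^2}+\sum_{k>n}w_k\,\overline{(g_k+x_k)^2}\ge0.$$

Minimaxity implies $\mathbb E_u\|\xi-X\|^2\le4R$ for all $u$. Hence $A*\phi$ and $\bar g_k^2*\phi$ are bounded, and

$$S=t_{n+1}-A-\sum_{k\le n}w_k(\bar g_k^2+2\partial_k\bar g_k)$$

is a tempered distribution.

Average (2.2) over $(\theta_k)_{k>n}$ under the prior. For $k>n$, the conditional mean of $(x_k-\theta_k)/\sigma_k^2$ given $x$ is $x_k$. The averaged gain is therefore $S*\phi$, and $0\le S*\phi\le R$. Completing the square gives

$$(5.2)\qquad S(m)\le t_{n+1}\int m-\sum_{k\le n}w_k\int(\bar g_k^2m-2\bar g_k\partial_km)\le J_n(m)$$

for each of the functions $m$ used below.

For $m=\nu*\phi$, Fubini's theorem gives $S(m)=\int S*\phi\,d\nu\ge\alpha G_\Pi(\xi)$. This proves (a).

For a Stein estimator we also have $S*\phi=\bar U*\phi$. This function is bounded and $\bar U\ge0$, so $\bar U$ is tempered. The Fourier transform of $\phi$ has no zeros, hence $S=\bar U\ge0$. Consequently

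$$G_\Pi(\xi)=S(\varphi)\le S(m)\le J_n(m)$$

whenever $m-\varphi$ is nonnegative, Lipschitz and compactly supported. Take

$$\sqrt m=\sqrt\varphi+\chi(\cdot/r)(\psi-\sqrt\varphi),$$

where $0\le\chi\le1$ is smooth, equals $1$ on the unit ball, and vanishes outside the ball of radius $2$. Then $m\le\psi^2$, and $\nabla\sqrt m\to\nabla\psi$ in $L^2$ as $r\to\infty$. This proves (b). $\square$

*Optimal superharmonic functionals.*

PROOF OF THEOREM 3.2. Let $h_n=h(w_1,\dots,w_n)\le h$, and let $V^{(n)}$ be the function $V_b$ for these $n$ weights and $b\equiv1$. Its minimum is $V^{(n)}(0)=2/h_n$. The Gaussian convolution formula shows that

$$\Psi_n:=\frac{h_n}2V^{(n)}\sqrt\varphi=\frac{h_n}2\int_0^\infty e^{s\Delta_n}\sqrt\varphi\,ds.$$

Thus $\Psi_n\ge\sqrt\varphi$ and $-\Delta_n\Psi_n=h_n\sqrt\varphi/2$. As a Newtonian potential, $\Psi_n$ satisfies $\Psi_n=O(|x|^{2-n})$ and $\nabla\Psi_n=O(|x|^{1-n})$. By integration by parts and (5.1),

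$$\mathcal E_n(\Psi_n)=2h_n\int\Psi_n\sqrt\varphi=h_n^2\,\mathbb E_\gamma[V^{(n)}]=4h_n.$$

By the semigroup property,

$$\int\Psi_n^2=\frac{h_n^2}4\int_0^\infty\!\!\int_0^\infty\prod_{k\le n}\Big(1+\frac{(s+s')w_k}2\Big)^{-1/2}ds\,ds',$$

which is bounded over $n\ge5$. Hence $\epsilon_n:=t_{n+1}\int\Psi_n^2$ tends to $0$ if $N=\infty$, while $\epsilon_N=0$ if $N<\infty$. Lemma 5.1(b) gives $G^S\le4h_n+\epsilon_n$, so $G^S\le4h$. Theorem 3.1 gives $G^S\ge h$.

For (i) we use the classical regularity theorem for the obstacle problem [5]: the least superharmonic majorant of a smooth function is locally $C^{1,1}$, and is harmonic outside the set where the two functions coincide. It applies to $\Delta_n$ after a linear change of variables.

Almost everywhere on $\{\psi_n=\sqrt\varphi\}$ we have

$$0\ge\Delta_n\psi_n=\Delta_n\sqrt\varphi=\tfrac14\sqrt\varphi\sum_{k\le n}w_k(x_k^2-2).$$

So $-\Delta_n\psi_n$ is nonnegative, bounded and compactly supported. Since $0<\psi_n\le\Psi_n$, the function $\psi_n$ is the Newtonian potential of this density. It follows that $g=2\nabla\log\psi_n$ is bounded and Lipschitz, and $U_g=-4\Delta_n\psi_n/\psi_n\ge0$. Because $\varphi=\psi_n^2$ a.e. where $U_g\ne0$, the gain is

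$$\int\varphi\,U_g=-4\int\psi_n\Delta_n\psi_n=\mathcal E_n(\psi_n).$$

Lemma 5.1(b) now yields $\mathcal E_n(\psi_n)\le G^S\le\mathcal E_n(\psi_n)+\epsilon_n$, which proves (i).

It remains to prove sharpness, for which we take $\Pi=\delta_0$. For $d$ unit weights, $h=d-2$ and $G^S\le d$, so the constant $1$ is optimal. For $w=(1,1,\varepsilon)$ and $b=(\beta,\beta,1)$, formula (2.1) gives $2/h(bw)\sim\beta^{-1}\log(1/\varepsilon)$ as $\varepsilon\to0$. By (3.1),

$$\liminf_{\varepsilon\to0}G^S/h\ge4\beta^2/(1+\beta)^2,$$

and the right side tends to $4$ as $\beta\to\infty$. $\square$

*Optimal minimax estimators.*

PROOF OF THEOREM 3.3(i) AND (ii). Consider the Hilbert space with squared norm $\sum_kw_k\mathbb E_\gamma[g_k^2]$. The minimax estimators form a nonempty convex subset, which is closed by Fatou's lemma along a.s. convergent subsequences. By (2.2),

$$G_\Pi(\xi)=t_1-\sum_kw_k\,\mathbb E_\gamma[(g_k+x_k)^2].$$

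The unique maximizer is therefore the projection of $-x$ on this subset. An estimator dominating it would be another maximizer. This proves (i).

Removing any $j$ terms from $\sum_kw_k$ leaves at least $t_{j+1}$. Thus

$$\prod_k(1+sw_k)\ge1+st_1+\frac{s^2t_1t_2}2+\frac{s^3t_1t_2t_3}6\ge\frac16\prod_{j\le3}(1+st_j).$$

Splitting the integral (2.1) at $1/t_2$ and $1/t_3$ gives

$$2/h\le\sqrt6\,(B+3)/\sqrt{t_1t_2}\le4\sqrt6\,B/\sqrt{t_1t_2}.$$

Conversely, for $s\le1/t_3$,

$$\prod_k(1+sw_k)\le e(1+st_1)(1+st_2)\le e\,t_1t_2(s+1/t_2)^2.$$

Hence $2/h\ge\log(1+t_2/t_3)/\sqrt{et_1t_2}\ge B/(2\sqrt{et_1t_2})$, and (ii) follows. $\square$

To go beyond $G^S$ we use an unbiased estimate of the gain that changes sign, but whose expectation is nonnegative and sharply peaked.

LEMMA 5.2. *Let $0<\sigma\le1$, $\rho=\sqrt{1-\sigma^2}$ and $A\ge1$. There is a continuous function $K$ on $\mathbb R$, equal to $\varphi$ if $A<e^4$, such that*

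$$\int K=1,\qquad|K|\le A\varphi,\qquad K*\varphi_\sigma\ge0,\qquad\int K\varphi\ge\frac c{\rho+(\log eA)^{-1/2}}.$$

PROOF. If $A<e^4$ or $\sigma^2<1/2$, the last denominator is bounded below and $K=\varphi$ works. Otherwise let $\omega=\frac12\sqrt{\log A}\ge1$ and

$$K_0(x)=\varphi(x)\int_{-1}^1(1-|t|)\,e^{\omega^2t^2}\cos(2\omega tx)\,dt.$$

The convolution of $\varphi(x)\cos(2\eta x)$ with $\varphi$ is $e^{-\eta^2}\varphi_{\sqrt2}(\theta)\cos(\eta\theta)$. Therefore

$$K_0*\varphi(\theta)=\varphi_{\sqrt2}(\theta)\Big(\frac{\sin(\omega\theta/2)}{\omega\theta/2}\Big)^2.$$

Also,

$$\int K_0=\int_{-1}^1(1-|t|)e^{-\omega^2t^2}dt\in\Big[\frac1{e\omega},\frac{\sqrt\pi}\omega\Big].$$

Put $K(x)=K_0(x/\sigma)/(\sigma\int K_0)$. Then $|K|\le\sqrt2\,e\omega e^{\omega^2}\varphi\le A\varphi$. The function $K*\varphi_\sigma$ is nonnegative, and is at least $c\omega$ on $[-1/\omega,1/\omega]$. Hence

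$$\int K\varphi=\mathbb E[K*\varphi_\sigma(\rho Z_1)]\ge c\,\omega\,\mathbb P(\rho|Z_1|\le1/\omega)\ge\frac c{\rho+1/\omega}.\qquad\square$$

By homogeneity we assume in the next two proofs that $t_2=1$. Then $t_1=L^2$, $t_3=e^{1-B}$ and $L/(5B)\le h\le7L/B$.

PROOF OF THE LOWER BOUND IN (3.2). If $BL<3$, both $\Omega_j$ are bounded and Theorem 3.1 suffices. Suppose that $BL\ge3$. We have

$$(5.3)\qquad w_2\ge1/2\quad\text{if }B\ge2,\qquad\qquad w_1\ge L^2/4.$$

The first bound follows from $w_2=1-e^{1-B}$. For the second, either $L^2\ge2$ and $w_1=L^2-1\ge L^2/2$, or else $B>2$ and $w_1\ge w_2\ge1/2$.

Let $V$ be $V_b$ for $b\equiv1$, and put $r=V(0)/V(0,0,x_3,x_4,\dots)\in[0,1]$. By Jensen's inequality and (5.1),

$$\mathbb E_\gamma[r]\ge V(0)/\mathbb E_\gamma[V]=1/2.$$

For $\beta\in\{1,L\}$, let $g^{(\beta)}$ be given by Theorem 3.1 with $b=(\beta^{-2},1,1,\dots)$, and set

$$\Gamma_\beta=\exp\Big(-\frac{x_1^2}{4\beta^2}-\frac{x_2^2}4\Big).$$

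Since $1+sw_1/\beta^2\ge(1+sw_1)/\beta^2$, we have $V_b(x)\le\beta\,\Gamma_\beta^{-1}V(0,0,x_3,\dots)$. Thus

$$(5.4)\qquad U_{g^{(1)}}+U_{g^{(L)}}\ge2hr\,(\Gamma_1+\Gamma_L/L).$$

For $j=1,2$, let $K_j$ be given by Lemma 5.2 with $\sigma=\sigma_j$ and $A=A_j$, where $A_1=(BL)^{1/4}$ and $A_2=B^{1/4}$. Define

$$P_1(x)=\int_{-\infty}^x(K_1-\varphi_L),\qquad P_2(x)=\int_{-\infty}^x(K_2-\varphi).$$

Both integrands have total integral zero, so Gaussian tail bounds give

$$P_1(x)^2\le\tfrac12\big(A_1^2e^{-x^2}+e^{-x^2/L^2}\big),\qquad P_2(x)^2\le A_2^2e^{-x^2}.$$

Let $f=(f_1,f_2,0,\dots)$, where

$$f_1=-\frac{hr}{2w_1}P_1(x_1)K_2(x_2),\qquad f_2=-\frac{hr}{2w_2}\varphi_L(x_1)P_2(x_2).$$

Each $f_k$ is bounded, with bounded derivative in $x_k$. So (2.3) applies, with

$$U_f=hrK_1(x_1)K_2(x_2)-hr\varphi_L(x_1)\varphi(x_2)-w_1f_1^2-w_2f_2^2.$$

We bound the last three terms using (5.3) and $h\le7L/B$, noting that $f_2=0$ when $B<2$:

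$$
\begin{aligned}
hr\varphi_L(x_1)\varphi(x_2)&\le\frac{hr\,\Gamma_L}{2\pi L},\\
w_1f_1^2&\le\frac{h^2A_2^2\,r}{16\pi w_1}\big(A_1^2\Gamma_1+\Gamma_L\big)\le\frac7{4\pi}\,hr\Big(\Gamma_1+\frac{\Gamma_L}L\Big),\\
w_2f_2^2&\le\frac7{4\pi}\,hr\,\frac{\Gamma_L}L.
\end{aligned}
$$

The third line uses $w_2f_2^2\le h^2A_2^2r\,\Gamma_L/(8\pi L^2w_2)$. The sum of these three bounds is at most the right side of (5.4).

Let $\xi$ correspond to $g=(g^{(1)}+g^{(L)}+f)/3$. The gain is concave in $g$, and $x_1$, $x_2$, $r$ are independent. Hence, for every $u\in H$,

$$G(u,\xi)\ge\frac h3\,(K_1*\varphi_{\sigma_1})(\theta_1)\,(K_2*\varphi_{\sigma_2})(\theta_2)\,\mathbb E_u[r]\ge0.$$

Thus $\xi$ is minimax and

$$G_\Pi(\xi)\ge\frac h6\int K_1\varphi\int K_2\varphi.$$

Lemma 5.2 completes the proof, because $\log(eA_j)\ge\Omega_j^2/4$. $\square$

For the upper bound we use a measure that is partly supported on a lattice, an idea suggested by the lattice priors of [10, 13]. For $a,v>0$ and $\kappa=v/(1+v)$, Poisson summation gives

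$$(5.5)\qquad a\sum_{z\in a\mathbb Z}e^{-z^2/(2v)}\varphi(x-z)=\sqrt{2\pi v}\,\varphi_{\sqrt{1+v}}(x)\big(1+\varepsilon_{a,v}(x)\big),$$

where

$$\varepsilon_{a,v}(x)=2\sum_{n\ge1}e^{-2\pi^2\kappa n^2/a^2}\cos(2\pi\kappa nx/a).$$

PROOF OF THE UPPER BOUND IN (3.2). On $\mathbb R^2$ define

$$\zeta(z)=\frac1B\int_1^{e^B}e^{-|z|^2/(4s)}\frac{ds}s\ge e^{-|z|^2/4}.$$

Gaussian integration gives, with $s,s'$ ranging over $[1,e^B]$,

$$(5.6)\qquad\int|\nabla\zeta|^2=\frac{4\pi}{B^2}\iint\frac{ds\,ds'}{(s+s')^2}\le\frac{4\pi}B,\qquad\int\zeta^2=\frac{4\pi}{B^2}\iint\frac{ds\,ds'}{s+s'}\le\frac{8\pi e^B}{B^2}.$$

Let $p(z)=\zeta(z_1/L,z_2)^2$ and $p_0(z)=\exp(-z_1^2/(2L^2)-z_2^2/2)\le p(z)$. With $a_j=1/\Omega_j$, put

$$\nu_0=(p-p_0)\,dz+a_1a_2\sum_{z\in a_1\mathbb Z\times a_2\mathbb Z}p_0(z)\,\delta_z,\qquad\nu=\nu_0*\Pi_2.$$

First we compare $\nu$ with $\Pi_2$. Retain only the lattice points with $|z_j|\le\rho_j$. In direction $j$ there are at least $\max(1,\rho_j/a_j)$ of them, and each contributes a factor at least $e^{-1/2}$ to $p_0$. For $\rho>0$ and $|z|\le\rho$,

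$$\varphi_\rho(\cdot-z)+\varphi_\rho(\cdot+z)\ge2e^{-1/2}\varphi_\rho.$$

Pairing opposite points in each direction, we obtain

$$(5.7)\qquad\nu\ge e^{-2}\max(a_1,\rho_1)\max(a_2,\rho_2)\,\Pi_2.$$

Next we estimate $J_2(m)$ for $m=\nu*\phi=\nu_0*\varphi$. Put $m_0=p_0*\varphi$. By (5.5),

$$m=p*\varphi+m_0\varepsilon,\qquad1+\varepsilon=\big(1+\varepsilon_{a_1,L^2}(x_1)\big)\big(1+\varepsilon_{a_2,1}(x_2)\big).$$

In both factors $1/2\le\kappa<1$. So the $j$th error term and its derivative are bounded by

$$\sum_{n\ge1}4\pi n\Omega_je^{-\pi^2n^2\Omega_j^2}\le e^{-2\Omega_j^2}.$$

It follows that

$$|\varepsilon|\le\frac1{2B},\qquad|\partial_1\varepsilon|\le\frac1{BL},\qquad|\partial_2\varepsilon|\le\frac1B.$$

In particular, $\frac12m_0\le\frac12p*\varphi\le m\le\frac32p*\varphi$. Convolution does not increase Fisher information, so

$$I_k(m)\le4I_k(p)+8\|\varepsilon\|_\infty^2I_k(m_0)+8\|\partial_k\varepsilon\|_\infty^2\int m_0.$$

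Here $\int m_0=2\pi L$, $I_1(m_0)\le2\pi/L$ and $I_2(m_0)=\pi L$. By (5.6),

$$L^2I_1(p)+I_2(p)\le16\pi L/B,\qquad t_3\int p\le8\pi eL/B^2.$$

Since $w_1\le L^2$ and $w_2\le1$, we conclude that $J_2(m)\le CL/B\le Ch$. Lemma 5.1(a) and (5.7) now give the upper bound. $\square$

*Brownian motion.*

PROOF OF THE UPPER BOUNDS IN PROPOSITION 4.1. We apply Lemma 5.1 with $n=1$, $w_1=1$ and $t_2=\pi^2/8-1$.

For $G^S$, let $\eta=\sqrt{t_2}$ and use Huber's function [8]:

$$\psi(x)^2=\varphi(x)\quad\text{for }|x|\le\eta,\qquad\psi(x)^2=\varphi(\eta)e^{-\eta(|x|-\eta)}\quad\text{for }|x|>\eta.$$

Concavity of $\log\varphi$ gives $\psi^2\ge\varphi$. Therefore

$$G^S\le J_1(\psi^2)=(1+\eta^2)\int_{-\eta}^\eta\varphi+2\eta\varphi(\eta)<0.8012<0.65\,R.$$

For $G^*$, let $a=5/2$ and $\nu=\sum_{z\in a\mathbb Z}e^{-z^2/6}\delta_z\ge\delta_0$. By (5.5) with $v=3$, we have $m=\nu*\varphi=m_0(1+\varepsilon)$, where

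$$m_0=\frac{\sqrt{6\pi}}a\varphi_2,\qquad\varepsilon(x)=2\sum_{n\ge1}q^{n^2}\cos\frac{3\pi nx}5,\qquad q=e^{-6\pi^2/25}<0.0937.$$

Expanding $(m')^2/m$ and integrating the cross term by parts gives

$$I_1(m)=\int\Big(\frac12-\frac{x^2}{16}\Big)m+\int\frac{m_0(\varepsilon')^2}{1+\varepsilon}.$$

Direct summation yields $\int m=1.7369\ldots$ and $\int x^2m=6.9324\ldots$, so the first integral is less than $0.4353$. Also $1+\varepsilon>0.8124$. Since $\int\sin^2(3\pi x/5)\varphi_2(x)\,dx\le1/2$,

$$\|\varepsilon'\|_{L^2(\varphi_2)}\le\frac{6\pi}5\Big(\frac q{\sqrt2}+\sum_{n\ge2}nq^{n^2}\Big)<0.2504.$$

The second integral is thus less than $0.135$. Finally $t_2\int m<0.406$, and so $G^*\le J_1(m)<0.977<0.80\,R$. $\square$

## REFERENCES

[1] BERGER, J. O. (1982). Selecting a minimax estimator of a multivariate normal mean. *Ann. Statist.* **10** 81–92.

[2] BERGER, J. and WOLPERT, R. (1983). Estimating the mean function of a Gaussian process and the Stein effect. *J. Multivariate Anal.* **13** 401–424.

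[3] BICKEL, P. J. (1983). Minimax estimation of the mean of a normal distribution subject to doing well at a point. In *Recent Advances in Statistics* 511–528. Academic Press, New York.

[4] BROWN, L. D. (1971). Admissible estimators, recurrent diffusions, and insoluble boundary value problems. *Ann. Math. Statist.* **42** 855–903.

[5] CAFFARELLI, L. A. (1998). The obstacle problem revisited. *J. Fourier Anal. Appl.* **4** 383–402.

[6] CHEN, S.-Y. (1988). Restricted risk Bayes estimation for the mean of the multivariate normal distribution. *J. Multivariate Anal.* **24** 207–217.

[7] HODGES, J. L. and LEHMANN, E. L. (1952). The use of previous experience in reaching statistical decisions. *Ann. Math. Statist.* **23** 396–407.

[8] HUBER, P. J. (1964). Robust estimation of a location parameter. *Ann. Math. Statist.* **35** 73–101.

[9] JAMES, W. and STEIN, C. (1961). Estimation with quadratic loss. *Proc. 4th Berkeley Sympos. Math. Statist. Probab.* **I** 361–379.

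[10] JOHNSTONE, I. M. (1994). On minimax estimation of a sparse normal mean vector. *Ann. Statist.* **22** 271–289.

[11] KOENKER, R. and GU, J. (2026). Robustifying empirical Bayes. Preprint. arXiv:2603.00704.

[12] LEUNG, G. and BARRON, A. R. (2006). Information theory and mixing least-squares regressions. *IEEE Trans. Inform. Theory* **52** 3396–3410.

[13] MALLOWS, C. L. (1978). Problem 78-4: Minimizing an integral. *SIAM Rev.* **20** 183.

[14] MUSTA, E., PRATELLI, M. and TREVISAN, D. (2017). Functional Cramér–Rao bounds and Stein estimators in Sobolev spaces, for Brownian motion and Cox processes. *J. Multivariate Anal.* **154** 135–146.

[15] PRIVAULT, N. and RÉVEILLAC, A. (2008). Stein estimation for the drift of Gaussian processes using the Malliavin calculus. *Ann. Statist.* **36** 2531–2550.

[16] PRIVAULT, N. and RÉVEILLAC, A. (2008). Stochastic analysis on Gaussian space applied to drift estimation. Preprint. arXiv:0805.2002.

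[17] STEIN, C. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* **9** 1135–1151.

[18] TAN, Z. (2015). Improved minimax estimation of a multivariate normal mean under heteroscedasticity. *Bernoulli* **21** 574–603.
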